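# The Airy difference profile and Brownian local time: a short proof by tilting stationary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Hegde, and independently Dauvergne, proved that the difference of two slices of the Airy sheet is locally absolutely continuous with respect to Brownian local time. We give a short proof from Burke's theorem and the Cameron–Martin theorem. It uses no line ensemble, Gibbs property, geodesic coalescence theorem or tail estimate. We also deduce the local limit theorem of Ganguly and Hegde, with convergence in total variation.

## 1. Introduction

Let $S(y,x)$ be the parabolic Airy sheet and write $S_y=S(y,\cdot)$. Fix $a_1<a_2$. The *difference profile*
$$D=S_{a_2}-S_{a_1}$$
is continuous and nondecreasing.

A Brownian motion has *rate* $r$ if its variance at time $t$ is $rt$. Let $L$ be Brownian local time of rate four, normalised so that Lévy's identity holds, as it is used in [GH]. We may therefore take $L(t)=\max_{0\le s\le t}W(s)$, where $W$ is a rate four Brownian motion.

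**Theorem 1** ([GH, Theorem 1]). *For all $c<d$, the law of $(D(c+t)-D(c))_{0\le t\le d-c}$ is absolutely continuous with respect to the law of $(L(1+t)-L(1))_{0\le t\le d-c}$.*

The other two main results of [GH] follow from Theorem 1 in Section 5. They give the local limit of $D$ at four kinds of random points, and the dimension of the set where $D$ is not locally constant.

### Previous work

Basu, Ganguly and Hammond [BGH] showed that $D$ is locally constant off a set of Hausdorff dimension $1/2$. I know of two proofs of Theorem 1.

- Ganguly and Hegde [GH] represent $S$ by last passage through the Airy line ensemble. They use the Brownian Gibbs property and two results of Sarkar and Virág [SV]: the construction of boundary data from infinite geodesics, and the absolute continuity of Brownian last passage values with boundary data. A further geometric argument shows that only finitely many lines matter.
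- Dauvergne [D] proves more, namely a comparison of any $k$ slices of $S$ with last passage across $k$ Brownian motions. He derives it from RSK isometries for the multi-path extended directed landscape of [DZ].

The recent papers [DS, TS1, TS2] give a new representation of the sheet and finer Brownian comparisons. They also work through the Airy line ensemble.

### What is new

The contribution is the proof. We start with a pair of Brownian initial conditions whose joint law is preserved by the sheet and whose difference is exactly a Brownian running maximum. We then add steep peaks at $a_1$ and $a_2$. This is a Cameron–Martin shift, so the evolved pair remains absolutely continuous with respect to the original pair. Once the peaks are steep enough, the evolved pair has *exactly* the increments of $(S_{a_1},S_{a_2})$ on $[c,d]$.

Several ingredients are known.

- The pair is a two-point marginal of the stationary horizon [Bu, SS]. Its invariance under the sheet is due to Busani, Seppäläinen and Sorensen [BSS]. We reprove the case we need, replacing their exit-point estimates by the single inequality (3).
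- Comparison of increments with those of stationary profiles goes back to Cator and Pimentel [CP]. In [BBS] it gives exact agreement, with high probability, on small windows.
- Tassopoulos and Sarkar [TS3] use a tall Cameron–Martin bump to localise a maximiser in a problem about geodesics.

None of these results is assumed below.

## 2. Notation and inputs

Write $f[x,x']=f(x')-f(x)$. For tuples $X,Y$ of random continuous functions, $X\simeq Y$ means that their increments have the same joint law. Likewise, $X\ll Y$ means that the joint law of the increments of $X$ is absolutely continuous with respect to that of $Y$. Define
$$(f*g)(x)=\sup_{z\le x}\{f(z)+g[z,x]\},$$
and read iterated products from left to right. This operation commutes with translations. Adding constants to $f$ and $g$ changes $f*g$ only by a constant.

Apart from textbook probability, we use two results.

**Input A: the Airy sheet** [DOV, Theorem 1.3 and Lemma 9.1]. Let $B_1,\dots,B_n$ be independent two-sided Brownian motions of rate two and drift $-2n^{1/3}$. Put $T=n^{1/3}/2$ and
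$$S^n(y,x)=\max_{y=t_0\le\dots\le t_n=x+T}\ \sum_{j=1}^nB_j[t_{j-1},t_j]-n^{2/3},$$
with value $-\infty$ if $y>x+T$. *Then $S^n$ converges in law, uniformly on compact sets, to the continuous process $S$. The law of $S(y,x)+(x-y)^2$ is invariant under all translations of $\mathbb R^2$.*

To match the notation of [DOV], write $B_j(t)=n^{1/6}\beta_j(2n^{-1/3}t)-2n^{1/3}t$ with $\beta_j$ standard. We do not use the description of the limit by the Airy line ensemble.

**Input B: Burke's theorem** ([HW], [OY, Theorem 4]; in this form, [So, Theorem 2.2.2]). *Let $U,B$ be independent two-sided Brownian motions of the same rate, where $U$ has strictly larger drift. Put $U'=U*B$ and $B'=U+B-U'$. Then $(U',B')\simeq(U,B)$.*

Two standard properties follow from the formula for $S^n$ and pass to the limit.

**(Q)** For $x\le x'$, the function $y\mapsto S_y[x,x']$ is nondecreasing. The same holds for $S^n$ on $y\le x+T$.

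Indeed, let $y\le y'$. Take optimal sequences $(t_j)$ for $S^n(y,x')$ and $(t_j')$ for $S^n(y',x)$. The sequences $(t_j\wedge t'_j)$ and $(t_j\vee t'_j)$ are admissible for $S^n(y,x)$ and $S^n(y',x')$, and their combined weight is that of the original two.

**(R)** The processes $S(y,x)$ and $S(-x,-y)$ have the same law.

To see this, replace $B_j(t)$ by $-B_{n+1-j}(T-t)$.

## 3. A stationary pair

Let $U,V$ be independent two-sided Brownian motions of rate two, with drifts $0$ and $1$, independent of $S$ and $S^n$. Set
$$F=(F_1,F_2)=(U,\;V*U).$$
The difference of the two components is a running maximum:
$$G(x):=F_2(x)-F_1(x)=\sup_{z\le x}\,(V-U)(z).\tag{1}$$

**Lemma 2.** *Fix $c<d$. Almost surely $G$ is constant near $c$. Moreover, $G(c+\cdot)\ll L(1+\cdot)$ on $[0,d-c]$.*

*Proof.* The gap $R=G(c)-(V-U)(c)$ is the overall maximum of a Brownian motion with negative drift, so it is exponentially distributed. In particular $R>0$ almost surely, which gives the first claim. Next,
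$$G[c,c+t]=\Big(\max_{0\le s\le t}w(s)-R\Big)^+,$$
where $w(s)=(V-U)[c,c+s]$ is a rate four Brownian motion with drift $1$, independent of $R$. The same formula gives $L[1,1+t]$, with $w$ driftless and $R=L(1)-W(1)$, which is distributed as $|N(0,4)|$. The two laws of $(w|_{[0,d-c]},R)$ are equivalent. ∎

The next lemma is the intertwining argument of [FM, FS, SS].

**Lemma 3.** *Let $B$ be a two-sided rate two Brownian motion with negative drift, independent of $(U,V)$. Then $(F_1*B,\,F_2*B)\simeq F$.*

*Proof.* Let $U',B'$ be as in Input B. Applying that result first to $(U,B)$ and then to $(V,B)$ gives
$$(U',\,V*B')\simeq(U,\,V*B)\simeq(U,V).$$
Hence $(U',\,V*B'*U')\simeq F$. Since $F_1*B=U'$, it remains to check the pathwise identity $V*U*B=V*B'*U'$.

Put $X=U-B$ and $M(x)=\sup_{z\le x}X(z)$, so that $U'=B+M$ and $B'=U-M$. Then
$$\begin{aligned}
(V*U*B)(x)&=B(x)+\sup_{z\le x}\Big\{(V-U)(z)+\max_{[z,x]}X\Big\},\\
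(V*B'*U')(x)&=B(x)+\sup_{z\le x}\Big\{(V-U)(z)+M(z)+M(x)+\max_{[z,x]}(X-2M)\Big\}.
\end{aligned}$$
The expressions in braces are equal. This is clear if $M$ is constant on $[z,x]$. Otherwise $\max_{[z,x]}X=M(x)$. In that case also $X-2M\le-M(z)$ on $[z,x]$, with equality at the first $t\ge z$ where $X(t)=M(z)$. ∎

Now evolve $F$ by the sheet. Define $H=(H_1,H_2)$ by
$$H_i(x)=\sup_{y\in\mathbb R}\,\{F_i(y)+S(y,x)\}.\tag{2}$$

**Lemma 4.** *Almost surely, $H$ is finite and continuous and every supremum in (2) is attained. Moreover, $H\simeq F$.*

*Proof.* Define $H^n$ by (2) with $S^n$ in place of $S$. Then
$$H_i^n(x)=(F_i*B_1*\dots*B_n)(x+T)-n^{2/3}.$$
Since $F$ has stationary increments, Lemma 3 gives $H^n\simeq F$.

To pass to the limit we must rule out distant maximisers. Fix a compact interval $I$. Let $H^{n,m}$ and $H^{\infty,m}$ be defined like $H^n$ and $H$, with $y$ restricted to $[-m,m]$. For $n$ large, $x\in I$ and $\pm y\ge m$, property (Q) gives
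$$S^n(y,x)\le S^n(y,x\pm1)-S^n_{\pm m}[x,x\pm1].$$
Adding $F_i(y)$, we obtain
$$F_i(y)+S^n(y,x)\le H^n_i(x)+\Big(H_i^n[x,x\pm1]-S^n_{\pm m}[x,x\pm1]\Big).\tag{3}$$
So $H^n=H^{n,m}$ on $I$ whenever the bracket is negative for all $x\in I$, both signs and both $i$.

As a process in $x$, the first term in the bracket has the law of $F_i[x,x\pm1]$. The second converges in law to $S_{\pm m}[x,x\pm1]$, which by translation invariance has the law of $S_0[x,x\pm1]+2m$. Comparing each term with $m$, we see that $\delta_m:=\limsup_n\mathbb P(H^n|_I\ne H^{n,m}|_I)$ satisfies
$$\delta_m\le\sum_{\pm}\Big[\mathbb P\Big(\max_{i,\,x\in I}F_i[x,x\pm1]\ge m\Big)+\mathbb P\Big(\min_{x\in I}S_0[x,x\pm1]\le-m\Big)\Big]\xrightarrow[m\to\infty]{}0.$$

For $m<m'$, the pair $(H^{n,m},H^{n,m'})$ converges in law to $(H^{\infty,m},H^{\infty,m'})$, uniformly on $I$. Equality is a closed condition, so $\mathbb P(H^{\infty,m}|_I\neq H^{\infty,m'}|_I)\le\delta_m$. These events increase with $m'$, and hence
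$$\mathbb P(H^{\infty,m}|_I\ne H|_I)\le\delta_m.$$
Thus almost surely $H=H^{\infty,m}$ on $I$ for some $m$, which proves the first assertion. Letting $n\to\infty$ and then $m\to\infty$ also shows that $H^n\to H$ in law on $I$. Therefore $H\simeq F$. ∎

## 4. Proof of Theorem 1

**Step 1: add peaks.** Let $\hat y$ be the point of $[a_1-1,a_2+1]$ nearest to $y$, and put
$$g_i(y)=-|\hat y-a_i|,\qquad i=1,2.$$
For $K\in\mathbb N$, let $F^{(K)}$ and $H^{(K)}$ be defined like $F$ and $H$, with the same $S$ but with $(U+Kg_1,\,V+Kg_2)$ in place of $(U,V)$.

Each $g_i$ is Lipschitz with compactly supported derivative. By the Cameron–Martin theorem, $(U+Kg_1,V+Kg_2)\ll(U,V)$. Both pairs are independent of $S$. So by Lemma 4, almost surely $H^{(K)}$ is continuous and its defining suprema are attained, and
$$H^{(K)}\ll F.\tag{4}$$

We now locate the maximisers. The function $g_2-g_1$ is nondecreasing, so $g_2(z)+g_1[z,y]\le g_2(y)$ for $z\le y$. Also $g_i(a_i)=0$. Hence, for $i=1,2$,
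$$F_i^{(K)}\le F_i+Kg_i,\qquad F^{(K)}_i(a_i)\ge U(a_i)\wedge V(a_i).$$
If $x\in[c,d]$ and $y$ is a maximiser for $H_i^{(K)}(x)$, it follows that
$$U(a_i)\wedge V(a_i)+S(a_i,x)\le H_i^{(K)}(x)\le H_i(x)-K|\hat y-a_i|.$$
By continuity of $H$ and $S$, we get $K|\hat y-a_i|\le C$ for a finite random $C$ that does not depend on $K$, $i$ or $x$. If $0<\varepsilon\le1$ and $K>C/\varepsilon$, then $\hat y$ is interior to $[a_1-1,a_2+1]$. So $y=\hat y$ and $|y-a_i|<\varepsilon$.

Let $x\le x'$ in $[c,d]$ have maximisers $y,y'$. Using each as a competitor for the other gives
$$S_y[x,x']\le H_i^{(K)}[x,x']\le S_{y'}[x,x'].$$
By (Q), almost surely, for all $0<\varepsilon\le 1$, $K>C/\varepsilon$ and $c\le x\le x'\le d$,
$$S_{a_i-\varepsilon}[x,x']\ \le\ H_i^{(K)}[x,x']\ \le\ S_{a_i+\varepsilon}[x,x'].\tag{5}$$
This step is valid for any $a_1<a_2$ and $c<d$. We use it twice.

**Step 2: for fixed $p<q$ and $x_0$, almost surely $S_q-S_p$ is constant near $x_0$.** Apply Step 1 with peaks at $p-1$ and $q+1$, with the interval $[x_0-1,x_0+1]$, and with $\varepsilon=1$. For large $K$ and all $x\le x'$ in this interval, (Q) and (5) give
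$$0\le(S_q-S_p)[x,x']\le\big(H_2^{(K)}-H_1^{(K)}\big)[x,x'].$$
By (4), $H_2^{(K)}-H_1^{(K)}\ll G$. By Lemma 2, almost surely each of these countably many functions is constant near $x_0$. Hence so is $S_q-S_p$.

**Step 3: the two bounds in (5) coincide.** Return to the original $a_1,a_2,c,d$. By (R), the process $y\mapsto S_y[c,d]$ has the law of $y\mapsto(S_{-d}-S_{-c})(-y)$. By Step 2, there is almost surely an $\varepsilon\in(0,1]$ such that it is constant on each interval $[a_i-\varepsilon,a_i+\varepsilon]$.

For $x\in[c,d]$, both $S_y[c,x]$ and $S_y[x,d]$ are nondecreasing in $y$, and their sum is $S_y[c,d]$. So each is constant in $y$ on these intervals. Now (5) shows that almost surely, for all large $K$,
$$H_i^{(K)}[c,x]=S_{a_i}[c,x]\qquad\text{for all }x\in[c,d],\ i=1,2.\tag{6}$$

Let $A$ be a Borel set of pairs of functions on $[c,d]$ that is null for $(F_i[c,\cdot])_{i=1,2}$. By (6) and (4),
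$$\mathbb P\Big((S_{a_i}[c,\cdot])_{i=1,2}\in A\Big)\le\sum_{K=1}^\infty\mathbb P\Big((H^{(K)}_i[c,\cdot])_{i=1,2}\in A\Big)=0.$$
Thus $(S_{a_1},S_{a_2})\ll F$ on $[c,d]$. Taking differences gives $D\ll G$ on $[c,d]$, and Lemma 2 completes the proof. ∎

## 5. Local limits and dimension

Translation invariance in Input A gives, for each $t\in\mathbb R$, the equality in law of processes
$$D(\cdot+t)\overset{d}{=}D(\cdot)+2(a_2-a_1)t.\tag{7}$$
Since $D$ is monotone, it follows that $D(x)\to\pm\infty$ almost surely as $x\to\pm\infty$. It also follows that $\mathbb P(D[c,d]>0)>0$ for $c<d$. So the four kinds of random points considered in [GH] are well defined:

- $\tau_c=\inf\{x>c:D(x)>D(c)\}$;
- $\rho_c^h=\inf\{x>c:D[c,x]=h\}$, for $h>0$;
- $\rho^h=\inf\{x:D(x)=h\}$, for $h\in\mathbb R$;
- $\xi_{[c,d]}$, sampled from the normalised measure $\mathrm dD$ on $[c,d]$, conditionally on $D[c,d]>0$.

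**Theorem 5.** *Let $\tau$ be any of these points. As $\varepsilon\downarrow0$, the process $t\mapsto\varepsilon^{-1/2}D[\tau,\tau+\varepsilon t]$ converges to $L$ in total variation on every compact subinterval of $[0,\infty)$.*

Convergence in distribution is [GH, Theorem 3].

*Proof.* Write $\Theta(\tau)=(D[\tau,\tau+t])_{0\le t\le1}$. We first show that $\mathbb P(\Theta(\tau)\in A)=0$ for every Borel set $A$ that is null for $L|_{[0,1]}$.

*The points $\tau_c$ and $\rho_c^h$.* The corresponding times for $L$ are
$$\sigma=\inf\{t>1:L(t)>L(1)\}\qquad\text{and}\qquad\sigma=\inf\{t>1:L[1,t]=h\}.$$
Each is an almost surely finite stopping time for the right-continuous filtration of $W$, and $W(\sigma)=L(\sigma)$. By the strong Markov property, $L[\sigma,\sigma+\cdot]$ has the law of $L$.

The event $\{\tau<c+N,\ \Theta(\tau)\in A\}$ depends only on the increments of $D$ on $[c,c+N+1]$. We have just seen that the corresponding event for $L(1+\cdot)$ is null. Apply Theorem 1 and let $N\to\infty$.

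By Fubini's theorem, for each fixed $c$ we also obtain that almost surely
$$\Theta(\rho_c^h)\notin A\quad\text{for Lebesgue-almost every }h>0.\tag{8}$$

*The point $\xi_{[c,d]}$.* Given $D$, this point has the law of $\rho_c^h$ with $h$ uniform on $(0,D[c,d])$. So (8) applies.

*The point $\rho^h$.* If $h>D(c)$, then $\rho^h=\rho_c^{h-D(c)}$. Using (8) for all negative integers $c$, we find that almost surely $\Theta(\rho^h)\notin A$ for almost every $h\in\mathbb R$. Hence $\mathbb P(\Theta(\rho^h)\in A)=0$ for almost every $h$. By (7) this probability does not depend on $h$, so it vanishes for every $h$.

In all four cases, then, $\Theta(\tau)$ has a density $\phi$ with respect to the law of $L|_{[0,1]}$. Put $Z=\phi(L|_{[0,1]})$ and let $\mathcal G_\delta$ be generated by $L|_{[0,\delta]}$. The total variation distance between the laws of $\Theta(\tau)|_{[0,\delta]}$ and $L|_{[0,\delta]}$ is
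$$\tfrac12\,\mathbb E\,\big|\mathbb E[Z\mid\mathcal G_\delta]-1\big|.$$
This tends to $0$ as $\delta\downarrow0$, by backward martingale convergence and Blumenthal's zero–one law. Since $\varepsilon^{-1/2}L(\varepsilon\,\cdot)$ has the law of $L$, the theorem follows. ∎

**Corollary 6** ([BGH]; [GH, Corollary 2]). *Almost surely, the set where $D$ is not locally constant has Hausdorff dimension $1/2$.*

*Proof.* This set is the support of $\mathrm dD$. The support of $\mathrm dL|_{[1,2]}$ is almost surely empty or of dimension $1/2$ [MP, Chapter 4]. By Theorem 1, the same holds for $\mathrm dD|_{[k,k+1]}$ for every $k\in\mathbb Z$. At least one of these supports is nonempty, because $D$ is unbounded. Countable stability of Hausdorff dimension finishes the proof. ∎
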